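\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Map}{\mathcal{M}}
\newcommand{\Qua}{\mathcal{Q}}
\newcommand{\map}{\mathbf{m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{A short derivation of percolation thresholds\\ on uniform infinite planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of M\'enard and Nolin: the site and bond percolation thresholds of the uniform infinite planar map are $2/3$ and $1/2$, and the bond threshold of the uniform infinite planar quadrangulation is $1/3$. A single exploration, which deletes one edge at a time, handles the three models. Its drift is read off from the growth rates of the numbers of maps, and the effect of its finite boundary is controlled by one first moment estimate. The same proof locates the critical curve of mixed site--bond percolation on the uniform infinite planar map.
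\end{abstract}

\section{Introduction}

\subsection{Background and motivations}

Percolation thresholds are known exactly for few deterministic lattices, but for a good number of random ones. The first example is due to Angel \cite{An}, who explored the uniform infinite planar triangulation along a percolation interface and found the site threshold $1/2$. M\'enard and Nolin \cite{MN} extended this ``peeling'' method to the uniform infinite planar quadrangulation (UIPQ) of Krikun \cite{Kr}, and to the uniform infinite planar map (UIPM).

In such an exploration, the boundary of the known region consists of two arcs, and the threshold is the parameter at which their drifts vanish. For maps of the \emph{half-plane} this is nearly the whole proof, because the boundary is infinite and the length of the relevant arc is a random walk. Angel and Curien \cite{AC} obtained general formulas for bond and face percolation in this way. Their argument becomes especially short with the edge-by-edge, or ``lazy'', peeling of Budd \cite{Bu}: see \cite{CR,BuC} and Curien's lecture notes \cite{Cu}, which also discuss the comparison with the plane for bond percolation.

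In the \emph{full plane} the increments are not independent, and one step may swallow a whole arc and part of the other. One has to show that the arc with positive drift is not destroyed again and again. In \cite{MN} this is done through three explorations, each with its own case analysis and comparison chains. The proof relies on the growth of the perimeter, taken from Benjamini and Curien \cite{BC}, on a hypergeometric evaluation of the limiting drift, and on a logarithmic bound for the short arc. For triangulations of the plane, Bernardi, Curien and Miermont \cite{BCM} give another approach, based on analytic combinatorics.

\subsection{Organization of the paper and main results}

Section \ref{tools} lists what we take from the literature: the definition of the two infinite maps, the fact that the UIPQ has one end, and classical enumeration formulas.

Section \ref{peeling} describes the exploration. It is Tutte's root-edge deletion \cite{Tu2}, in other words the lazy peeling of \cite{Bu}, driven by a rule that merges the half-plane explorations for face and bond percolation of \cite{AC,Cu,CR}. Its law is a Doob transform of a random walk. This description is due to Curien and Le Gall \cite{CLG} and Budd \cite{Bu}, and the drifts agree with those found in the half-plane; we reprove both facts.

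The main simplification is Lemma \ref{key}, which deals with the full plane. We sum over the value of the perimeter at the time when the short arc starts to grow, and translation invariance of the walk leaves only a geometric series. No prior estimate on the growth of the perimeter is needed. Nor is a zero--one law, since the exploration never stops and finds an infinite cluster with probability one.

In Sections \ref{site} and \ref{bond} we translate Lemma \ref{key} into statements about clusters, and obtain the main theorem of \cite{MN}.

\begin{theorem}\label{main}
Almost surely, the UIPM satisfies $p_c^{\mathrm{site}}=2/3$ and $p_c^{\mathrm{bond}}=1/2$, and the UIPQ satisfies $p_c^{\mathrm{bond}}=1/3$.
\end{theorem}

\section{Main tools}\label{tools}

\subsection{UIPQ and UIPM}

Maps are planar and may have loops and multiple edges. A \emph{dart} is an oriented edge, and $\bar e$ is the reverse of the dart $e$. Every map is rooted at a dart $e_1$. The face on its left is the \emph{root face}, and the other faces are \emph{inner}. The \emph{boundary} is the closed walk $e_1e_2\cdots e_p$ formed by the darts that have the root face on their left, and $p$ is the \emph{perimeter}. The boundary need not be simple. We also allow the map reduced to one vertex, which has perimeter $0$.

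The UIPQ is the local limit of uniform quadrangulations with $N$ faces. It is almost surely locally finite and \emph{one-ended}: removing a finite part leaves exactly one infinite component \cite{Kr,CMM}. The UIPM is the local limit of uniform maps with $N$ edges. It is the image of the UIPQ under Tutte's bijection, in which the two classes of vertices of the quadrangulation become the vertices and the faces of the map, and adjacency becomes incidence (see \cite[Section 2.2]{MN}).

In particular, the vertices and faces of the UIPM have finite degrees. Duality is continuous at such maps and preserves the uniform law on maps with $N$ edges, so the UIPM has the same law as its dual. The UIPM is also one-ended. Indeed, given a finite set $F$ of its edges, a path of the UIPQ that avoids the faces incident to $F$ can be turned into a path of the UIPM avoiding $F$, by walking around each face that it visits.

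\subsection{Counting maps}

We treat two classes of maps together.
\begin{itemize}
\item The class $\Map$ consists of all maps. The \emph{size} is the number of edges, and every perimeter $p\geq1$ is \emph{admissible}.
\item The class $\Qua$ consists of the maps whose inner faces have degree $4$. The size is the number of inner faces, and the admissible perimeters are $2,4,6,\dots$ Quadrangulations are the case $p=4$.
\end{itemize}
Let $a_{N,p}$ be the number of maps of size $N$ and perimeter $p$ in the class. For admissible $p$,
\begin{equation}\label{count}
a_{N,p}\underset{N\to\infty}{\sim}h(p)\,\kappa^p\,12^N N^{-5/2},\qquad c\sqrt p\leq h(p)\leq C\sqrt p,
\end{equation}
where $c,C>0$ are constants, $\kappa=5/6$ for $\Map$, and $\kappa=\sqrt8$ for $\Qua$. We set $h=0$ at all other integers.

For $\Qua$, this follows by Stirling's formula from the expression \cite[Section 2.2]{BG}
\[
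a_{N,2r}=3^N\frac{(2r)!}{r!\,(r-1)!}\,\frac{(2N+r-1)!}{N!\,(N+r+1)!}.
\]
For $\Map$, there are $2\cdot3^N(2N)!/(N!\,(N+2)!)$ maps of size $N$ \cite{Tu1}, and the proportion of them with perimeter $p$ tends to a limit $d_p>0$ satisfying
\[
\sum_{p\geq1}d_pu^p=\frac{\sqrt3\,u}{\sqrt{(2+u)(6-5u)^3}},\qquad d_p\sim\frac{\sqrt p}{2\sqrt{10\pi}}\Big(\frac56\Big)^p
\]
(see \cite{GR,Li}, or \cite{Yu} for this form). Only \eqref{count} is used below.

\subsection{Percolation}\label{model}

Let $\map$ be the UIPM or the UIPQ, with the class $\Map$ or $\Qua$ respectively. Fix $b,s\in(0,1]$. Independently, color each edge black with probability $b$, each inner face black with probability $s$, and the remaining edges and inner faces white. The root face is black.

A \emph{black cluster} is a maximal set of black faces connected across black edges. These are the clusters of site--bond percolation on the dual of $\map$. Our convention for the root face does not affect the existence of an infinite one, since this face has finite degree. A \emph{white cluster} is a component of the graph formed by all vertices and the white edges. These are the clusters of bond percolation on $\map$ with parameter $1-b$.

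We use two standard remarks. First, if the cluster of the root is almost surely finite, then so are all clusters of that color, because recoloring a fixed finite path has positive probability. Second, it is enough to prove almost sure statements under the joint law $\PP$ of the map and the colors, for each fixed parameter. Fubini's theorem at rational parameters and monotonicity then give the threshold of almost every map.

\section{Peeling process}\label{peeling}

\subsection{Exploration process}

Give each edge an infinite sequence of independent \emph{coins}, each black with probability $b$ and white otherwise. The first coin is the color of the edge. The others only serve to supply fresh randomness when an edge is met again.

We construct infinite submaps $\map=\map_0\supseteq\map_1\supseteq\cdots$, the unexplored parts. Each has its own root, and its inner faces are faces of $\map$. Each boundary dart is \emph{active} or \emph{blocked}, and initially all are active. If $\map_n$ has boundary $e_1\cdots e_p$, we read the first unread coin of the edge of $e_1$ and make one of the following \emph{moves}.
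\begin{itemize}
\item[(1)] The coin is white. We block $e_1$ and shift the root to the next dart (\emph{skip}).
\item[(2)] The coin is black, and $\bar e_1$ lies on an inner face, with contour $\bar e_1t_1\cdots t_{k-1}$. We delete the edge and read the color of this face. For a \emph{black face}, the darts $t_i$ are active and are listed first. For a \emph{white face}, they are blocked and are listed last.
\item[(3)] The coin is black, and $\bar e_1$ lies on the boundary. The edge is then a bridge, and exactly one of its two sides is finite, by one-endedness. We delete the edge and discard the finite side. If that side has perimeter $j\geq0$, then either $\bar e_1=e_{j+2}$ and its boundary is $e_2\cdots e_{j+1}$ (\emph{front cut}), or $\bar e_1=e_{p-j}$ and its boundary is $e_{p-j+1}\cdots e_p$ (\emph{back cut}).
\end{itemize}
All other darts keep their status. The following table gives the boundary of $\map_{n+1}$, starting from its root. It also attaches to each move two integers $\alpha,\beta$ and a weight $\mu$.
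\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|c|c|l}
\text{move}&\text{new boundary}&\alpha&\beta&\mu\\ \hline
\text{skip}&e_2\cdots e_p\,e_1&-1&1&1-b\\
\text{black face of degree }k&t_1\cdots t_{k-1}\,e_2\cdots e_p&k-2&0&bs\,f_k\\
\text{white face of degree }k&e_2\cdots e_p\,t_1\cdots t_{k-1}&-1&k-1&b(1-s)f_k\\
\text{front cut of perimeter }j&e_{j+3}\cdots e_p&-j-2&0&b\,g_j\\
\text{back cut of perimeter }j&e_2\cdots e_{p-j-1}&-1&-j-1&b\,g_j
\end{array}
\]
Here $k\geq1$ for $\Map$, $k=4$ for $\Qua$, and
\[
f_k=\frac{\kappa^{k-2}}{12},\qquad g_j=\kappa^{-j-2}\sum_{N\geq0}a_{N,j}\,12^{-N-\varepsilon},
\]
where $\varepsilon$ is the contribution of a bridge to the size: $1$ for $\Map$ and $0$ for $\Qua$. The $g_j$ are finite by \eqref{count}, and we never need their values.

Active darts always precede blocked ones. Let $A_n$ and $B_n$ be their respective numbers in $\map_n$, and let $L_n=A_n+B_n\geq1$ be the perimeter. A move changes the perimeter by exactly $X=\alpha+\beta$. Writing $\alpha_n,\beta_n$ for the values at the $n$th move, we read from the table that
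\begin{equation}\label{arcs}
A_{n+1}\leq\big(\max(A_n,1)+\alpha_{n+1}\big)^+,\qquad B_{n+1}\leq\big(B_n+\beta_{n+1}\big)^+.
\end{equation}

We record three facts about colors.
\begin{itemize}
\item[(a)] \emph{If a coin of an edge of $\map_n$ has already been read, then this edge is white and has a blocked dart.} Indeed, a black coin would have deleted the edge, so its first coin caused a skip.
\item[(b)] \emph{If $e_1$ is active in case (2), then the deleted edge is black.} It has no blocked dart, so by (a) the coin just read is its first.
\item[(c)] \emph{In $\map$, an active dart has a black face on its left. A blocked dart has a white face on its left or belongs to a white edge.} This holds by construction.
\end{itemize}

\subsection{Transition probabilities}

\begin{lemma}\label{law}
Let $\xi_1,\dots,\xi_n$ be moves, and put $p_i=\ell+X(\xi_1)+\dots+X(\xi_i)$. Given $L_0=\ell$, the exploration starts with these moves with probability
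\begin{equation}\label{doob}
\mathbf 1_{\{p_1,\dots,p_n\geq1\}}\,\frac{h(p_n)}{h(\ell)}\prod_{i=1}^n\mu(\xi_i).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that all $p_i$ are positive. Prescribe also the finite map discarded at each cut. Call a map of perimeter $\ell$, finite or not, \emph{compatible} if the prescribed shifts and deletions can be performed on it. This depends only on a ball of fixed radius around the root.

Each operation can be undone in exactly one way, whatever the remaining map of the right perimeter: shift the root back, or draw an edge in the root face enclosing the first or last $k-1$ darts, or reattach the discarded map by a bridge at the root corner. Hence the compatible maps of size $N$ are in bijection with the maps of size $N-r$ and perimeter $p_n$. Here each face move contributes $1$ to $r$, and each cut contributes $\varepsilon$ plus the size discarded. By local convergence and \eqref{count}, given $L_0=\ell$, the map $\map$ is compatible with probability
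\[
\lim_{N\to\infty}\frac{a_{N-r,p_n}}{a_{N,\ell}}=12^{-r}\kappa^{p_n-\ell}\,\frac{h(p_n)}{h(\ell)}.
\]
On a compatible map, the exploration follows the prescription if and only if certain distinct coins and face colors take prescribed values. This produces the factors $b$, $1-b$, $s$, $1-s$ of the table. Summing over the discarded maps gives \eqref{doob}.
\end{proof}

\begin{lemma}\label{drift}
The weights $\mu$ form a probability measure. Under $\mu$, the variables $\alpha$ and $\beta$ are integrable, their positive parts have an exponential moment, and their means are $\delta$ and $-\delta$, where
\begin{equation}\label{delta}
\delta=b(3s-1)-1\quad\text{for the UIPM},\qquad\delta=b\big(2s-\tfrac12\big)-1\quad\text{for the UIPQ}.
\end{equation}
\end{lemma}

\begin{proof}
Every admissible perimeter occurs with positive probability: at time $0$ for the UIPM, and after steps $X=\pm2$ for the UIPQ. Since there is always a next move, Lemma \ref{law} gives
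\begin{equation}\label{harmonic}
\sum_\xi\mu(\xi)\,h\big(p+X(\xi)\big)=h(p)\qquad(p\geq1),
\end{equation}
both sides being zero if $p$ is not admissible. For $9/10\leq z<1$, put $H(z)=\sum_yh(y)z^y$ and $\varphi(z)=\sum_\xi\mu(\xi)z^{-X(\xi)}$. In their product, the terms with $y>X(\xi)$ add up to $H(z)$ by \eqref{harmonic}, so
\[
\varphi(z)H(z)=H(z)+\sum_\xi\mu(\xi)\sum_{1\leq y\leq X(\xi)}h(y)z^{y-X(\xi)}.
\]
The last term is bounded in $z$, because $\mu(X=i)=O((5/6)^i)$ as $i\to+\infty$. By \eqref{count}, $(1-z)H(z)\to\infty$ as $z\uparrow1$. Therefore $\varphi(z)=1+o(1-z)$. Let $z\uparrow1$, first in $\varphi(z)$ and then in $(\varphi(z)-1)/(1-z)$, using monotone convergence on $\{X\leq0\}$ and dominated convergence on $\{X>0\}$. We find that $\mu$ has mass $1$ and that $X$ is integrable with mean $0$.

Since $|\alpha|,|\beta|\leq|X|+1$ and $\alpha^+,\beta^+\leq X^++1$, it only remains to compute the mean $\delta$ of $\alpha$. On the five rows of the table, $\alpha-\beta+1$ equals
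\[
-1,\qquad k-1,\qquad-(k-1),\qquad-(j+1),\qquad j+1.
\]
The two kinds of cuts cancel, which leaves
\[
2\delta+1=-(1-b)+b(2s-1)\sigma,\qquad\text{where }\sigma=\sum_k(k-1)f_k.
\]
For $\Map$ we have $\sigma=\frac1{12}(1-\frac56)^{-2}=3$, and for $\Qua$ we have $\sigma=3\cdot\frac8{12}=2$.
\end{proof}

\subsection{Behavior of the two arcs}

Put $S_n=\alpha_1+\dots+\alpha_n$ and $T_n=\beta_1+\dots+\beta_n$, so that $L_n=L_0+S_n+T_n$.

\begin{lemma}\label{key}
If $\delta<0$, then $S_n\to-\infty$ and $B_n\to\infty$ almost surely. If $\delta>0$, then $T_n\to-\infty$ and $A_n\to\infty$ almost surely.
\end{lemma}

\begin{proof}
We condition on $L_0=\ell$ throughout. By \eqref{arcs} and induction,
\begin{equation}\label{reflect}
A_n\leq\ell+\max_{0\leq m\leq n}(S_n-S_m),\qquad B_n\leq\ell+\max_{0\leq m\leq n}(T_n-T_m).
\end{equation}
The rest of the argument is symmetric in $(\alpha,S,A)$ and $(\beta,T,B)$, so we assume $\delta<0$.

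Let $\PP_\mu$ be the law under which the moves are independent with law $\mu$, and $L_n=\ell+S_n+T_n$ is a random walk on $\mathbb Z$. By Lemma \ref{drift}, there is $\lambda>0$ with $\rho:=\EE_\mu[e^{\lambda\alpha_1}]<1$. Since $h(y)^2\leq C^2|y|$, formula \eqref{doob} and the Cauchy--Schwarz inequality give
\[
\EE\big[e^{\lambda S_n/2}\big]\leq\frac{\EE_\mu\big[h(L_n)e^{\lambda S_n/2}\big]}{h(\ell)}=O\big(\sqrt n\,\rho^{n/2}\big).
\]
This is summable, so $S_n\to-\infty$ almost surely.

For $x\geq1$, let
\[
G(x)=\sum_{m\geq0}\PP_\mu(L_0,\dots,L_m\geq1,\ L_m=x).
\]
This function is bounded, by the classical time reversal argument. Reading paths backwards, $G(x)$ is the expected number of visits to $\ell$ of the walk with steps $-X$, started at $x$ and killed on leaving $\{1,2,\dots\}$. A visit followed by $\ell$ downward steps is the last one, so $G(x)\leq\mu(X\geq1)^{-\ell}$.

Now put $w(y)=h(y)e^{-\lambda y}$, which is summable over $\mathbb Z$. Using $B_n=L_n-A_n$ and \eqref{reflect}, and writing $n=m+i$, we get
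\begin{align*}
e^{-\lambda\ell}\sum_{n\geq0}\EE\big[e^{-\lambda B_n}\big]
&\leq\sum_{i\geq0}\sum_{m\geq0}\EE\big[e^{\lambda(S_{m+i}-S_m)}e^{-\lambda L_{m+i}}\big]\\
&\leq\frac1{h(\ell)}\sum_{i\geq0}\sum_{x\geq1}G(x)\,\EE_\mu\big[e^{\lambda S_i}\,w(x+S_i+T_i)\big]\\
&\leq\frac{\sup G}{h(\ell)}\,\sum_{y\in\mathbb Z}w(y)\,\sum_{i\geq0}\rho^i<\infty.
\end{align*}
For the second line, we applied \eqref{doob}, dropped the positivity constraint after time $m$, and used the Markov property at time $m$ with $x=L_m$. For the third, we summed over $x$ inside the expectation. Thus $\sum_ne^{-\lambda B_n}$ is almost surely finite, and $B_n\to\infty$.
\end{proof}

\section{Site percolation on the UIPM}\label{site}

\subsection{Black clusters}

\begin{proposition}\label{black}
Almost surely, all black clusters are finite if $\delta<0$, and some black cluster is infinite if $\delta>0$.
\end{proposition}

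\begin{proof}
Let $\delta<0$. If $A_n$ never vanished, \eqref{arcs} would give $0<A_n\leq L_0+S_n$ for all $n$, contradicting Lemma \ref{key}. So at some time $n$ all boundary darts are blocked. Let $D$ be the finite set of faces of $\map$ that are not inner faces of $\map_n$. It contains the root face. A dart with a face of $D$ on its left and a face outside $D$ on its right is a boundary dart of $\map_n$, so it is blocked. By (c), no path of black faces and black edges can leave $D$. Hence the black cluster of the root face is finite, which suffices by Section \ref{model}.

Let $\delta>0$. Then $A_n\to\infty$, so $e_1$ is active from some time $n_0$ on. After that time, new active darts only come from a black face, which by (b) and (c) is joined across a black edge to the black face on the left of $e_1$. By induction, every later active dart borders one of the finitely many black clusters that the active darts bordered at time $n_0$. Since $A_n\to\infty$ and faces have finite degrees, one of these clusters is infinite.
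\end{proof}

\subsection{Derivation of \texorpdfstring{$p_c^{\mathrm{site}}$}{the site threshold}}

The dual of the UIPM is again a UIPM. By Proposition \ref{black} and \eqref{delta}, if the sites and bonds of the UIPM are open with respective probabilities $s$ and $b$, then almost surely
\begin{equation}\label{curve}
\text{there is an infinite cluster if }b(3s-1)>1,\text{ and none if }b(3s-1)<1.
\end{equation}
Taking $b=1$ gives $p_c^{\mathrm{site}}=2/3$.

\section{Bond percolation on the UIPM and the UIPQ}\label{bond}

\subsection{Derivation of \texorpdfstring{$p_c^{\mathrm{bond}}$}{the bond threshold} for the UIPM}

Taking $s=1$ in \eqref{curve} gives $p_c^{\mathrm{bond}}=1/2$.

\subsection{Bond percolation on quadrangulations}

The UIPQ is not self-dual, so we turn to the white clusters of the same exploration.

\begin{proposition}\label{white}
Let $s=1$. Almost surely, some white cluster is infinite if $\delta<0$, and all white clusters are finite if $\delta>0$.
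\end{proposition}

\begin{proof}
Let $v_n$ be the origin of the root dart $e_1$ of $\map_n$. There are no white faces, so by (c) the blocked darts form a walk along white edges, which ends at $v_n$. After a skip or a back cut, $v_{n+1}$ is the other end of $e_1$. After any other move, $v_{n+1}=v_n$.

Let $\delta<0$, so that $B_n\to\infty$. In a skip, the edge of $e_1$ is white. In a back cut with $B_{n+1}>0$, one of $e_2,\dots,e_{p-j-1}$ is blocked, hence so is $e_{p-j}=\bar e_1$, and this edge is again white. Therefore all $v_n$ with $n$ large lie in the same white cluster of $\map$. This cluster has at least $B_n/2$ edges for all large $n$, so it is infinite.

Let $\delta>0$. Suppose that $v_n$ lies in an infinite white cluster \emph{of $\map_n$}. We claim that the same holds at time $n+1$, and that $B_n+\beta_{n+1}\geq0$. The inequality needs checking only for a back cut, since otherwise $\beta_{n+1}\geq0$.
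\begin{itemize}
\item A skip moves $v_n$ along a white edge and deletes nothing.
\item In a face move with $e_1$ active, the deleted edge is black, by (b). If $e_1$ is blocked, then so are all boundary darts, and the white walk $e_2\cdots e_p$ still joins the two ends of the deleted edge. In both cases white connections are unchanged.
\item A front cut removes a finite piece that hangs from $v_n$ by a bridge, so the cluster of $v_n$ stays infinite.
\item In a back cut, $v_n$ is on the finite side of the bridge. So the bridge is white, and $v_{n+1}$ lies in an infinite white cluster of $\map_{n+1}$. The coin just read was black, so it was not the first coin of this edge. By (a), $e_1$ or $e_{p-j}$ is blocked. In either case $e_{p-j},\dots,e_p$ are all blocked, and $B_n\geq j+1=-\beta_{n+1}$.
\end{itemize}
This proves the claim. If the white cluster of $v_0$ is infinite, then the claim, \eqref{arcs} and $B_0=0$ give $0\leq B_n\leq T_n$ for all $n$. By Lemma \ref{key}, this has probability zero.
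\end{proof}

For bond percolation with parameter $q<1$ on the UIPQ, take $s=1$ and $b=1-q$. Then \eqref{delta} reads $\delta=(1-3q)/2$, and Proposition \ref{white} gives $p_c^{\mathrm{bond}}=1/3$. This completes the proof of Theorem \ref{main}.

\end{document}
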